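\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}

\title{Irreducibility of the One-Loop Wavefunction}
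\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $n$-gon contributes to the wavefunction of the universe through an integral of the flat space wavefunction over site energies and a loop momentum. For scattering amplitudes, finitely many functions express every one-loop integral, and Pimentel and Westerdijk asked whether cosmology has an analogue of this fact. We prove that it does not. For $n\geq5$, the $n$-gon cannot be expressed through periods of curves and surfaces, flat space integrals with fewer loop edges, and holonomic functions of fewer than $2n-8$ variables, however many quadratures are allowed. The obstruction lies in the cohomology of a threefold, which is Calabi--Yau for the pentagon, and we determine its rank and algebraic monodromy group. We also show that the box already lies beyond elliptic polylogarithms. The results cover flat space, de Sitter space, and power-law cosmologies, as well as the flat space in-in correlator.
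\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Arkani-Hamed, Benincasa, and Postnikov \cite{AH-B-P} showed that, for a conformally coupled scalar, the term attached to a graph $G$ in the wavefunction of the universe is governed by the integral
$$\Psi_G(\mathbf X,\mathbf Y)=\int_{\R_{\geq0}^n}\psi_G(\mathbf X+\boldsymbol\alpha,\mathbf Y)\,\boldsymbol\alpha^\varepsilon\,\dd\boldsymbol\alpha.$$
Here $\varepsilon=0$ is de Sitter space and $\varepsilon\to-1$ is flat space. The \emph{flat space wavefunction} $\psi_G$ is a rational function with several explicit representations \cite{Dunaisky}, and the differential equations of $\Psi_G$ are well understood \cite{AH-B-H-J-L-P,F-P-S-W,G-P}. When $G$ has a cycle, however, $\Psi_G$ is still only an integrand. For the $n$-gon, let $x_{i+1}-x_i\in\R^3$ be the momentum entering the $i$th vertex. The edge energies are then the distances $Y_i=|\ell-x_i|$ to a loop momentum $\ell$, and the physical quantity is
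$$\mathcal W_n(\mathbf X,\mathbf x)=\frac1{\Gamma(1+\varepsilon)^n}\int_{\R^3}\Psi_G(\mathbf X,\mathbf Y)\,\dd^3\ell.$$
A similar integral $\mathcal C_n$ computes the in-in correlator in flat space.

What kind of functions are these? For scattering amplitudes the answer is classical: in four dimensions every polygon reduces to polygons with at most four sides \cite{Melrose,P-V}, so a finite list of functions suffices at one loop. Pimentel and Westerdijk \cite[Section 1]{P-W} raised the corresponding question for cosmology, and the first cases are now known. The bubble is polylogarithmic, while the master integrals of the triangle are elliptic \cite{B-B-M-M-V}. Nevertheless, $\mathcal C_3$ is a combination of dilogarithms \cite{P-W,H-M-Y}, and McCune and Schwartz \cite{M-S} found that the elliptic periods also cancel from the flat space $\mathcal W_3$. Their paper is the closest to ours. They show that the box is not polylogarithmic, find a K3 surface in its integrand for regular tetrahedral momenta, and find a genus five curve in the integrand of the pentagon. For general $n$, reductions are known before loop integration \cite{S-Y}.

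As the triangle shows, a variety which appears in the integrand may be absent from the integral. In this paper we prove lower bounds for the integrals themselves, for every $n\geq4$. We say that a function is \emph{built from} some linear differential systems if it can be obtained from their solutions by algebraic operations, differentiation, exponentiation, and indefinite integration. A \emph{surface system} is the system satisfied by the periods of a family of surfaces, with curves as a special case.

\begin{maintheorem}[Theorems \ref{theorem_box}, \ref{theorem_polygon}, \ref{theorem_sharp}]
Fix $n\geq4$, and let $F_n$ be either $\mathcal W_n$, for some real $\varepsilon<1-3/n$, or $\mathcal C_n$. Let $m$ be whichever of $n,n+1$ is even, and put
$$N_n=2\binom{m-1}{3}-2.$$
\begin{enumerate}[label=(\alph*)]
\item The box $F_4$ cannot be built from systems of rank less than $7$. In particular, it is not expressible in elliptic polylogarithms.
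\item For $n\geq5$, the polygon $F_n$ cannot be built from any collection of systems in which each member
\begin{enumerate}[label=-]
\item has rank less than $N_n$, or
\item omits one of the points $x_1,\dots,x_n$, or
\item involves fewer than $2n-8$ variables, or
\item is a surface system.
\end{enumerate}
\item The number $N_n$ is sharp in flat space: there, $F_n$ can be built from surface systems and systems of rank at most $N_n$.
\end{enumerate}
\end{maintheorem}

It follows that no finite list of holonomic functions describes cosmology at one loop, and that no flat space polygon with five or more sides reduces to its pinches (Corollary \ref{cor_noreduction}). Parts (a) and (b) persist with a single external leg at each vertex, once $n$ is replaced by $\lfloor n/2\rfloor$.

Section \ref{sec_systems} sets up the language of systems. In Section \ref{sec_collision}, we let the points $x_i$ collide and extract from $F_n$ an integral which does not depend on the cosmology. We compute its monodromy for $n=4$ in Section \ref{sec_box} and for $n\geq5$ in Section \ref{sec_polygons}, and Section \ref{sec_irreducibility} deduces the Main Theorem. The use of Galois groups to exclude equations of low order follows Singer \cite{Singer}, and the use of Hodge types to exclude varieties of low dimension follows Deligne \cite{DeligneK3} and Schoen \cite{Schoen}.

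\section{Systems}\label{sec_systems}

This section explains what it means to express one function through others. The outcome is Lemma \ref{lemma_galois}, which turns such an expression into a constraint on monodromy. We write $\Bbbk_0$ for the field of complex rational functions in the kinematic variables.

\begin{definition}\label{def_system}
A \emph{system} is an integrable linear system $\dd\mathbf v=\Omega\mathbf v$, where $\Omega$ is a square matrix of $1$-forms whose coefficients are algebraic over $\Bbbk_0$. Its \emph{rank} is the size of $\Omega$. We say that it:
\begin{enumerate}[label=-]
\item \emph{omits} $x_i$ if its solutions do not depend on $x_i$,
\item \emph{involves fewer than $d$ variables} if it is pulled back, along an algebraic map, from a variety of dimension less than $d$,
\item is a \emph{surface system} if it is the Gauss--Manin system on a cohomology group of a smooth projective surface over a finite extension of $\Bbbk_0$.
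\end{enumerate}
The rank and these three properties are preserved by Galois conjugation over $\Bbbk_0$.
\end{definition}

\begin{definition}\label{def_built}
A function $f$ is \emph{built from} a collection of systems if, on some ball, there are fields of meromorphic functions $E_0\subseteq\dots\subseteq E_b$ with $f\in E_b$ such that:
\begin{enumerate}[label=-]
\item $E_0$ is generated over $\Bbbk_0$ by the coefficients and solutions of finitely many of the systems,
\item $E_{i+1}=E_i(g)$, where either $g$ is algebraic over $E_i$, or one of $\dd g$ and $\dd g/g$ has its coefficients in $E_i$.
\end{enumerate}
\end{definition}

Each $E_i$ is closed under differentiation, so the derivatives of $f$ are built from the same systems as $f$.

\begin{example}\label{example_built}
Multiple polylogarithms of algebraic arguments are built from the empty collection. Elliptic polylogarithms on algebraic families of pointed elliptic curves, and iterated integrals of modular forms, are built from the rank two systems satisfied by the periods of the curves. A holonomic function of $d$ variables, evaluated at algebraic arguments, is built from a system involving at most $d$ variables.
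\end{example}

A \emph{Nilsson function} is a branch $f$ of a multivalued holomorphic function of moderate growth on a Zariski open set $U$, whose branches span a finite-dimensional space $V_f$. This space is a representation of $\pi_1(U)$, and it generates a Picard--Vessiot extension of $\Bbbk_0$. We will need the following standard consequence of resolution of singularities and the regularity of Gauss--Manin systems.

\begin{proposition}[see \cite{Nilsson,Pham} and {\cite[II.7.9]{DeligneReg}}]\label{prop_nilsson}
Consider an absolutely convergent integral $\int_\gamma p^a\eta$, in which the $d$-dimensional domain $\gamma$, the positive function $p$, and the $d$-form $\eta$ are semialgebraic and depend semialgebraically on parameters. On some open set of parameters, it is a Nilsson function. It is a period of the family $H^d(Z'\setminus\Delta,\Delta'\setminus\Delta)$, with coefficients in the local system of $p^a$. Here $\Delta\cup\Delta'$ is a simple normal crossing divisor, and $Z'$ is obtained by blowing up smooth centers in a smooth projective variety on which $p$ and $\eta$ are rational.\qed
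\end{proposition}

\begin{lemma}\label{lemma_galois}
Suppose a Nilsson function $f$ is built from a collection of systems. Then there are finitely many conjugates of these systems, defined on a finite \'etale cover $U'$ of a Zariski open set $U$, whose solution spaces $L_1,\dots,L_r$ have the following property. In the Zariski closure of the image of
$$\pi_1(U')\longrightarrow\GL(L_1)\times\dots\times\GL(L_r)\times\GL(V_f),$$
the subgroup acting trivially on every $L_j$ has a solvable Lie algebra. This remains true after shrinking $U$ or enlarging the cover.
\end{lemma}

\begin{proof}
We use the differential Galois correspondence \cite[Chapter 1 and Appendix D]{vdP-S}. Choose a finite Galois extension $\Bbbk/\Bbbk_0$ over which the systems appearing in $E_0$ are defined, and let $U'\to U$ be a corresponding cover. Let $L_1,\dots,L_r$ be the solution spaces of all their conjugates. The field $E=\Bbbk(L_1,\dots,L_r)$ and the differential field $E'$ generated by $E$ and $V_f$ are Picard--Vessiot extensions of $\Bbbk_0$. Hence $N=\Gal(E'/E)$ is normal in $\Gal(E'/\Bbbk_0)$. Monodromy acts by differential automorphisms, so it suffices to show that the identity component $N^\circ$ is solvable.

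Let $P$ be the last term of the derived series of $N^\circ$. It is connected, perfect, and normal in $\Gal(E'/\Bbbk_0)$. Replace each $E_i$ by $EE_i$, and put
$$N_i=\Gal(E'E_i/E_i)=\Gal(E'/E'\cap E_i).$$
Then $N_0=N$, and $N_{i+1}$ either has finite index in $N_i$ or is normal with abelian quotient. By induction $P\subseteq N_b$, so $P$ fixes $f$. By normality it fixes every branch of $f$, and so $P$ is trivial.
\end{proof}

\section{Collision Limit}\label{sec_collision}

Our aim here is to show that a single integral controls every polygon when its points collide. We start from the time integrals which define $\psi_G$. Indices are taken modulo $n$.

\begin{definition}\label{def_integrals}
Fix $n\geq4$ and a real number $\varepsilon<1-3/n$. The \emph{propagator} is
$$P(Y,\tau,\tau')=\frac{e^{-Y|\tau-\tau'|}-e^{-Y(\tau+\tau')}}{2Y}=\frac12\int_{|\tau-\tau'|}^{\tau+\tau'}e^{-Yr}\,\dd r.$$
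The two loop integrands are
\begin{align*}
\Phi(\mathbf X,\mathbf Y)&=\int_{\R_{>0}^n}\prod_{i=1}^n\tau_i^{-1-\varepsilon}e^{-X_i\tau_i}P(Y_i,\tau_{i-1},\tau_i)\,\dd\boldsymbol\tau,\\
\Phi^{\rm in}(\mathbf X,\mathbf Y)&=\int_{\R^n}\prod_{i=1}^ne^{-X_i|\tau_i|-Y_i|\tau_{i-1}-\tau_i|}\,\dd\boldsymbol\tau.
\end{align*}
For $X_i>0$ and distinct points $x_i\in\R^3$, put $Y_i=|\ell-x_i|$ and
$$\mathcal W_n=\int_{\R^3}\Phi\,\dd^3\ell,\qquad\mathcal C_n=\int_{\R^3}\frac{\Phi^{\rm in}\,\dd^3\ell}{\prod_i2Y_i},\qquad S_n=\int_{\R^3}\frac{\dd^3\ell}{Y_1\cdots Y_n}.$$
We call $S_n$ the \emph{star integral}.
\end{definition}

Note that $\Phi=\Psi_G/\Gamma(1+\varepsilon)^n$ for $\varepsilon>-1$, and $\Phi=\psi_G$ for $\varepsilon=-1$.

\begin{lemma}\label{lemma_analytic}
These three integrals converge and are real analytic. They are Nilsson functions, and so are their restrictions to $X_i=|x_{i+1}-x_i|$.
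\end{lemma}

\begin{proof}
Choose $\theta$ with $\max(\varepsilon,0)<\theta<1-3/n$. For $y=\re Y\geq0$, we have
$$|\partial_Y^jP|\leq(\tau+\tau')^j\min(\tau,\tau',1/y)\leq(\tau+\tau')^j(\tau\tau')^{\theta/2}\Big(\frac{1+\tau}{1+y}\Big)^{1-\theta}.$$
Hence $\Phi$ is smooth on the region $\re X_i>0$, $\re Y_i\geq0$ and holomorphic in its interior. Locally uniformly in $\mathbf X$, each partial derivative satisfies
\begin{equation}\label{eq_bound}
\partial^\beta\Phi=O\Big(\prod_i(1+\re Y_i)^{\theta-1}\Big).
\end{equation}
In the same sense, $\Phi^{\rm in}$ is bounded. This proves convergence.

For analyticity, take bump functions $\beta_j$ equal to $1$ near $x_j$ and to $0$ near the other points. For $\mathbf x'$ near $\mathbf x$, substitute $\ell\mapsto\ell+\sum_j\beta_j(\ell)(x_j'-x_j)$. The new energies $Y_i'$ are holomorphic in $\mathbf x'$ on a fixed complex neighborhood of $\mathbf x$, where $\re Y_i'\geq Y_i/2$. The same bounds therefore apply.

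Finally, choose an integer $r\geq0$ with $\varepsilon+r>-1$. Up to a constant, $\Phi$ is the integral of $\boldsymbol\alpha^{\varepsilon+r}$ against the positive rational function $\prod_i(-\partial_{X_i})^r\psi_G(\mathbf X+\boldsymbol\alpha,\mathbf Y)$. The function $\Phi^{\rm in}$ is itself rational, as one sees by ordering $0,\tau_1,\dots,\tau_n$. So Proposition \ref{prop_nilsson} applies on some open set, and the conclusion spreads over the connected real domain by analyticity.
\end{proof}

\begin{definition}\label{def_polygon}
A \emph{polygon of size $k$}, where $k\geq4$, is one of the following functions $f$, together with a set $K$ of $k$ indices:
\begin{enumerate}[label=-]
\item $\mathcal W_n$ or $\mathcal C_n$ as a function of $(\mathbf X,\mathbf x)$, with $k=n$ and $K=\{1,\dots,n\}$,
\item its restriction to $X_i=|x_{i+1}-x_i|$, with $k=\lfloor n/2\rfloor$ and $K=\{2,4,\dots,2k\}$.
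\end{enumerate}
The second case describes one external leg at each vertex. We put $\mathcal D=\prod_{i\in K}\nabla_{x_i}^2$ for $\mathcal W_n$ and $\mathcal D=1$ for $\mathcal C_n$.
\end{definition}

\begin{proposition}\label{prop_collision}
Let $f$ be a polygon of size $k$. Set $x_i=sz_i$ for $i\in K$, with distinct $z_i\in\R^3$, and fix general real values of the remaining variables. Then
$$\lim_{s\to0^+}s^{k-3}\,\mathcal Df=c\,S_k(\mathbf z)$$
for a constant $c\neq0$ which does not depend on $\mathbf z$.
\end{proposition}

\begin{proof}
In both cases the $X_i$ stay positive and smooth at $s=0$. Consider first $\mathcal W_n$. The Laplacian of a smooth function of $Y_i$ is given, also in the sense of distributions, by the operator $\partial_{Y_i}^2+(2/Y_i)\partial_{Y_i}$. Derivatives which fall on the $X_j$ contribute terms with bounded coefficients, and $Y_i$ does not depend on $x_j$ for $j\neq i$. Therefore
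$$\mathcal Df=\sum_{I\subseteq K}\int_{\R^3}\frac{\Phi_I\,\dd^3\ell}{\prod_{i\in I}Y_i},\qquad\Phi_K=2^k\Big(\prod_{i\in K}\partial_{Y_i}\Big)\Phi,$$
where every $\Phi_I$ obeys the bound \eqref{eq_bound}. Since $P>0$ and $\partial_YP|_{Y=0}=-\tau\tau'$, the value $c$ of $\Phi_K$ at $s=0$, $\ell=0$ is nonzero. For $\mathcal C_n$ we have an expression of the same shape with only the term $I=K$, and $c>0$.

Fix a small ball around $\ell=0$. The integrals over its complement stay bounded as $s\to0$. Inside the ball, the term $I$ is $O(s^{3-|I|})$ if $|I|\geq4$ and $O(|\log s|)$ otherwise. So only $I=K$ contributes to the limit. For this term, substitute $\ell\mapsto s\ell$ and use dominated convergence.
\end{proof}

\section{The Box}\label{sec_box}

We now find a family of K3 surfaces among the branches of $S_4$. Put $d_{ij}=|x_i-x_j|^2$. In homogeneous coordinates $\alpha_1,\alpha_2,\alpha_3$ on $\PP^2$, write
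$$\alpha_0=\alpha_1+\alpha_2+\alpha_3,\qquad g_0=\sum_{i<j\leq3}d_{ij}\alpha_i\alpha_j,\qquad g_1=\sum_{i\leq3}d_{i4}\alpha_i,$$
and define
$$\varpi(w)=\int_{\alpha_i>0,\ \alpha_0=1}\frac{\dd\alpha_1\,\dd\alpha_2}{\sqrt{\alpha_1\alpha_2\alpha_3(g_0+wg_1)}}.$$

\begin{lemma}\label{lemma_discontinuity}
Regard $S_4$ as a function of the six variables $d_{ij}$. After the signs of $d_{14},d_{24},d_{34}$ are reversed, two of its branches add up to $2\pi\varpi(1)$.
\end{lemma}

\begin{proof}
Feynman parameters and the formula $\int_{\R^3}(|\ell|^2+a)^{-2}\dd^3\ell=\pi^2/\sqrt a$ express $S_4$ as the projective integral, over the positive simplex, of
$$(\alpha_1+\dots+\alpha_4)^{-1}\Big(\alpha_1\alpha_2\alpha_3\alpha_4\sum_{i<j}d_{ij}\alpha_i\alpha_j\Big)^{-1/2}.$$
Work in the chart $\alpha_0=1$, multiply each $d_{i4}$ by $\lambda>0$, and put $w=\lambda\alpha_4$. The integral becomes
$$\sqrt\lambda\int_0^\infty\frac{\varpi(w)\,\dd w}{(w+\lambda)\sqrt w}.$$
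As $\varpi$ is analytic for $w>0$, we may continue to $\lambda=e^{i\pi}$ and to $\lambda=e^{-i\pi}$. The two prefactors are $\pm i$, and the two contours pass on opposite sides of $w=1$. The sum is thus $i\cdot(-2\pi i)\varpi(1)$.
\end{proof}

\begin{proposition}\label{prop_k3}
The representation $V_{S_4}$ has a subquotient of dimension $7$, on which the Zariski closure of the monodromy group has Lie algebra $\mathfrak{so}_7$.
\end{proposition}

\begin{proof}
The function $\varpi(1)$ is a period of the holomorphic $2$-form on the double plane
$$u^2=\alpha_0\alpha_1\alpha_2\alpha_3\,(g_0+\alpha_0g_1),$$
and it is nonzero because its integrand is positive. As the $d_{ij}$ vary, $g_0+\alpha_0g_1$ runs through all ternary quadratic forms. So the general branch curve consists of four fixed lines and a general conic, and has $14$ nodes. The minimal resolution of the double plane is a K3 surface. The class of a line and the $14$ exceptional curves have an orthogonal complement $\Lambda$ of signature $(2,5)$, whose period domain has dimension $5$.

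By the local Torelli theorem \cite[Chapter 6]{Huybrechts}, a curve of conics with constant periods gives a locally trivial family of double planes, and hence projectively equivalent branch curves. Four general lines have a finite stabilizer in $\mathrm{PGL}_3$, so the conic is constant. Since conics form a $5$-dimensional space, the period map is dominant. It is algebraic \cite{Borel}, so the monodromy group has finite index in $\mathrm O(\Lambda)$. By Borel's density theorem, its Zariski closure contains $\mathrm{SO}_7$. The branches of $\varpi(1)$ therefore span a copy of $\Lambda_\C$. By Lemma \ref{lemma_discontinuity}, this copy lies in the span $V$ of the branches of $S_4$ in the variables $d_{ij}$.

It remains to return to the variables $\mathbf x$. The general fiber of the dominant map $\mathbf x\mapsto(d_{ij})$ has two components, so loops in $\mathbf x$ give a subgroup of index at most two. Hence $V=V_{S_4}+\gamma V_{S_4}$ for some loop $\gamma$. Now $\Lambda_\C$ is irreducible under this subgroup and is preserved by $\gamma$, so it is a composition factor of $V_{S_4}$.
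\end{proof}

\section{Higher Polygons}\label{sec_polygons}

In this section we realize $S_n$ as a period of a threefold. The goal is Theorem \ref{theorem_monodromy}, which gives the rank and monodromy of the relevant cohomology and shows that all of it is visible in $S_n$.

Write $q(v)=v_1^2+v_2^2+v_3^2$, and embed $\C^3$ in its conformal compactification
$$Q=\{y_0y_4=q(y_1,y_2,y_3)\}\subseteq\PP^4$$
by $\ell\mapsto(1:\ell:q(\ell))$. The tangent hyperplane at $p\in Q$ cuts out a quadric cone $C(p)$ with vertex $p$, and $p'\in C(p)$ if and only if $p\in C(p')$. For $p\in\C^3$, this cone has the affine equation $q(\ell-p)=0$. For the point $x_0=(0:0:0:0:1)$, it is $Q\setminus\C^3$. We put $C_i=C(x_i)$ for $0\leq i\leq n$, and we let $\mathbf x$ range over
$$B=\{\mathbf x\in(\C^3)^n:q(x_i-x_j)\neq0\text{ for all }1\leq i<j\leq n\}.$$

On $B$, any two or three of $x_0,\dots,x_n$ have an invertible Gram matrix as vectors in $\C^5$. So no vertex lies on another cone, two cones meet transversally in a smooth conic, and three cones meet transversally in two \emph{triple points}. Neither of these two points lies on the cone of the other.

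For a $4$-subset $I\subseteq\{0,\dots,n\}$, let $D_I\subseteq B$ be the hypersurface where the cones indexed by $I$ share a point $p$, and let $D=\bigcup_ID_I$. Each $D_I$ is irreducible, since the pairs $(p,\mathbf x)$ fiber with irreducible fibers over $Q$, or over $C_0$ if $0\in I$. At a general point of $D_I$, exactly one point of $Q$ lies on four cones.

\begin{definition}\label{def_threefold}
The \emph{energy threefold} $Z$ is the normalization of $Q$ in the field $\C(\ell,Y_1,\dots,Y_n)$, where $Y_i^2=q(\ell-x_i)$. Above the vertices $x_0,\dots,x_n$ it has nodes with local equation $w^2=q$. We write $\widetilde Z$ for the blowup of these nodes.
\end{definition}

The threefolds $\widetilde Z$ form a smooth projective family over $B\setminus D$. The covering group $A=\{\pm1\}^n$ contains a reflection $r_i$ for each branch divisor $C_i$. For $i\geq1$ it changes the sign of $Y_i$, and $r_0=r_1\cdots r_n$. The characters of $A$ thus correspond to the even subsets $M\subseteq\{0,\dots,n\}$, with $\chi_M(r_i)=-1$ exactly when $i\in M$. Let $H_M$ be the $\chi_M$-eigenspace of $H^3(\widetilde Z,\Q)$. We identify it with homology by means of the intersection form $\langle\ ,\ \rangle$, which is symplectic on each $H_M$.

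For real $\mathbf x$, the positive square roots $Y_i=|\ell-x_i|$ define a cycle $\sigma\cong S^3$ in $Z$, passing through one node above each vertex. For $n\geq4$, we have
$$S_n=\int_\sigma\omega,\qquad\omega=\frac{\dd^3\ell}{Y_1\cdots Y_n}.$$

\begin{lemma}\label{lemma_rank}
Let $m=|M|$. Then $H_M=0$ if $m\leq2$, and $\dim H_M=2\binom{m-1}3-2$ if $m\geq4$.
\end{lemma}

\begin{proof}
Since $H^3(Q)=0$, we may assume $m\geq2$. The character $\chi_M$ defines a rank one local system $\mathcal L$ on the affine variety $Q^\circ=Q\setminus\bigcup_{i\in M}C_i$. Let $\mathcal I$ be its intersection complex on $Q$, normalized to begin in degree $0$. The exceptional quadrics of $\widetilde Z$ have no odd cohomology, so $H_M=H^3(Q,\mathcal I)$.

Away from the vertices, the cones have normal crossings and $\mathcal I$ is the extension of $\mathcal L$ by zero. The link of a node is $S^2\times S^3$, and $w\mapsto-w$ acts by $-1$ on its second cohomology. So the stalk of $\mathcal I$ at $x_i$, for $i\in M$, is a line $\lambda_i$ in degree $2$. Artin vanishing gives $H^j_c(Q^\circ,\mathcal L)=0$ for $j<3$. Hence $H^j(Q,\mathcal I)=0$ for $j<2$, and there is an exact sequence
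\begin{equation}\label{eq_sequence}
0\to H^2(Q,\mathcal I)\to\bigoplus_{i\in M}\lambda_i\to H^3_c(Q^\circ,\mathcal L)\to H^3(Q,\mathcal I)\to0.
\end{equation}
By inclusion-exclusion, $Q^\circ$ has Euler characteristic $e=4-3m+2\binom m2-2\binom m3$. Poincar\'e duality now yields
$$\dim H_M=-e-m+2\dim H^2(Q,\mathcal I)=2\binom{m-1}3-2+2\dim H^2(Q,\mathcal I).$$

The dual of the middle map in \eqref{eq_sequence} sends a locally finite cycle to its traces on the links. For real $\mathbf x$, the trace of $\sigma$ at $x_i$ projects onto the real locus of the quadric surface $w^2=q$. This is a sphere of self-intersection $-2$, so the trace is nonzero and no $\lambda_i$ lies in the kernel. For $m=2$ we get $\dim H^2(Q,\mathcal I)\leq1$, so $H_M=0$.

For $m\geq4$, note that $\pi_1(B\setminus D)$ acts trivially on $\lambda_0$, and acts on $\lambda_i$ for $i\geq1$ as it does on $\prod_{j\in M\setminus\{0,i\}}\sqrt{q(x_i-x_j)}$. These characters are distinct. The kernel is therefore a sum of some of the $\lambda_i$, and so it vanishes.
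\end{proof}

For the rest of the section, assume $n\geq5$. Let $M$ be whichever of $\{1,\dots,n\}$ and $\{0,\dots,n\}$ has even size, and write $H=H_M$. The form $\omega$ transforms by $\chi_M$. It is regular above $C_1,\dots,C_n$, and it has order $n-5$ above $C_0$, where $\dd^3\ell$ has a triple pole on $Q$. Since nodes are rational singularities, $\omega$ is holomorphic on $\widetilde Z$. In particular, $H^{3,0}\neq0$.

Now approach a general point of $D_I$. Above the quadruple point, $Z$ has $2^{n-4}$ sheets, each with a local equation
\begin{equation}\label{eq_node}
w_4^2=t+a_1w_1^2+a_2w_2^2+a_3w_3^2+O(|w|^4),\qquad a_1a_2a_3\neq0.
\end{equation}
Here the $w_j^2$ are equations of the four cones, and $t$ is an equation of $D_I$. Each sheet contains a vanishing sphere, whose orientation is reversed by $r_i$ for every $i\in I$. If $I\not\subseteq M$, these spheres project to zero in $H$, and the local monodromy on $H$ is trivial.

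\begin{definition}\label{def_vanishing}
Let $I\subseteq M$. Orient the $2^{n-4}$ spheres so that their sum $\delta$ transforms by $\chi_M$. A \emph{vanishing cycle of type $I$} is the result of transporting $\delta$ to a fixed base point along any path in $B\setminus D$. We regard it as defined up to sign. Two vanishing cycles are \emph{linked} if their intersection number is nonzero.
\end{definition}

Since $D_I$ is irreducible, the vanishing cycles of type $I$ form a single monodromy orbit. By the Picard--Lefschetz formula, the local monodromy is
$$T_\delta(v)=v\pm2^{4-n}\langle v,\delta\rangle\delta.$$

\begin{lemma}\label{lemma_linked}
Let $I,I'\subseteq M$ be $4$-subsets with $|I\cap I'|=3$. Every vanishing cycle of type $I$ is linked to one of type $I'$.
\end{lemma}

\begin{proof}
It is enough to find one linked pair. Write $I=J\cup\{j\}$ and $I'=J\cup\{j'\}$. The group $\mathrm{SO}_5$ acts transitively on $Q$ and carries cones to cones, so for this purpose we may place all $n+1$ points in $\C^3$. We work in the real subspace $i\R\times\R^2$, on which $q$ is real and indefinite.

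Choose the five points indexed by $I\cup I'$ to be general real null vectors, with $x_{j'}$ close to $x_j$, and choose the other points generally. Then the origin lies on five cones, and no other point lies on four. Put $h_a=q(\ell-x_a)$. The $h_a$ with $a\in J$ are real coordinates at the origin, where
$$\dd h_j=\sum_{a\in J}\mu_a\,\dd h_a,\qquad\dd h_{j'}=\sum_{a\in J}\mu_a'\,\dd h_a,\qquad\mu_a\mu_a'>0.$$
Move $x_j$ and $x_{j'}$ slightly, so that $h_j(0)<0<h_{j'}(0)$. This creates two small curved tetrahedra
$$\{\mu_ah_a\geq0\text{ for }a\in J,\ h_j\leq0\},\qquad\{\mu_ah_a\leq0\text{ for }a\in J,\ h_{j'}\geq0\}.$$
Either one can be shrunk to the origin by moving $x_j$ or $x_{j'}$ back. We do not meet $D$ on the way, because $h_j$ and $h_{j'}$ vanish on opposite halves of each coordinate axis. So the preimages of the tetrahedra in $Z$ are vanishing cycles of types $I$ and $I'$.

These cycles meet only above the origin. There the $\sqrt{\mu_ah_a}$ are coordinates on $Z$, in which the cycles are $\R^3$ and $i\R^3$. Thus the intersections are transversal. They all have the same sign, since $A$ permutes them transitively and acts on both cycles by the same character.
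\end{proof}

\begin{lemma}\label{lemma_connected}
Any two vanishing cycles are joined by a chain of linked vanishing cycles.
\end{lemma}

\begin{proof}
Group the vanishing cycles into classes according to whether they can be so joined. By Lemma \ref{lemma_linked}, each class contains cycles of every type, so monodromy permutes the classes transitively. Each $T_\delta$ preserves every class, since if it moves $\delta'$, then both $\delta'$ and $T_\delta\delta'$ are linked to $\delta$. The classes therefore form a connected covering space $B'\to B$, and we must show that it has one sheet.

Fix $i\geq1$. Call a line in $(\C^3)^n$ \emph{good} if only $x_i$ moves along it and it meets the complement of $B$ in $2n-2$ distinct points. The pairs consisting of a point of $B'$ and a good line through its image form a connected manifold. Ask whether $B'$ has a section through that point over the punctured line. The answer is locally constant, because the punctured lines form a locally trivial family.

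Choose $I\subseteq M$ with $i\notin I$. Along a general good line contained in $D_I$, the class of the local vanishing cycle is such a section. So the answer is always yes, and $B'$ is trivial over every good line. Consequently, the meridians of the hypersurfaces $q(x_i-x_j)=0$ act trivially on the classes. These meridians generate $\pi_1(B)$.
\end{proof}

\begin{lemma}\label{lemma_span}
The vanishing cycles span $H$.
\end{lemma}

\begin{proof}
Let $H'$ be their orthogonal complement. This is the largest local subsystem of $H$ which extends over $B$. It is a sum of isotypic components of the semisimple local system $H$, and hence a variation of Hodge structure of weight $3$ \cite[1.12, 1.13]{DeligneFin}.

Form the complex $\mathcal I$ of Lemma \ref{lemma_rank} on the total space $Q\times B$. The points $x_1,\dots,x_n$ move independently, so in the total space the cones have normal crossings away from their vertices, even over $D$. Our description of the stalks of $\mathcal I$ therefore holds over every $b\in B$, and
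$$H^3_c(Q_b^\circ,\mathcal L)\longrightarrow H^3(Q,\mathcal I|_b)$$
is a surjection of mixed Hodge structures. By the decomposition theorem for Hodge modules \cite{Saito}, the extension of $H'$ to $B$ is a direct summand, in degree $3$, of the direct image of $\mathcal I$. So $H'_b$ is a summand of $H^3(Q,\mathcal I|_b)$. It now suffices to find one $b$ for which $H^3_c(Q_b^\circ,\mathcal L)$ has weights at most $2$.

Take the collinear points $x_i=(i,0,0)$. With $u=y_2+\sqrt{-1}\,y_3$ and $v=y_2-\sqrt{-1}\,y_3$, the quadric is $uv=y_0y_4-y_1^2$. The cones are cut out by linear forms in $y_0,y_1,y_4$, which define lines in $\PP^2$ tangent to the conic $y_0y_4=y_1^2$. Let $P^\circ$ be the complement of the lines indexed by $M$, and let $C^\circ$ be its intersection with the conic. The local system $\mathcal L$ is pulled back from $P^\circ$, and by tangency it is trivial on $C^\circ$.

The variety $Q_b^\circ$ is the union of $\{u\neq0\}\cong\C^*\times P^\circ$ and $\{u=0\}\cong\C\times C^\circ$. As $P^\circ$ is affine, $H^1_c(P^\circ,\mathcal L)=0$. So the groups $H^3_c$ of the two pieces are
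$$H^1_c(\C^*)\otimes H^2_c(P^\circ,\mathcal L)\qquad\text{and}\qquad H^2_c(\C)\otimes H^1_c(C^\circ).$$
The group $H^1_c$ of a punctured rational curve has weight $0$, so both have weights at most $2$.
\end{proof}

We must still rule out a cancellation like the one in the triangle, by showing that the physical contour $\sigma$ sees $H$. For this we Wick rotate to a pinch of the kind described by Coleman and Norton \cite{C-N}.

\begin{lemma}\label{lemma_pinch}
For some vanishing cycle $\delta$, the function $\int_\delta\omega$ belongs to $V_{S_n}$.
\end{lemma}

\begin{proof}
Take general real points $x_5,\dots,x_n$ together with
$$x_1=(1,1,0),\quad x_2=(1,-1,0),\quad x_3=(-1,0,1),\quad x_4=(-1,0,-1).$$
Multiply the first coordinates of $\ell$ and of every $x_j$ by $\sqrt b$. Equivalently, keep the points and replace $q$ by $q_b(v)=bv_1^2+v_2^2+v_3^2$. If $b\notin(-\infty,0]$, then $q_b(v)\notin(-\infty,0]$ for all real $v\neq0$. So real $\ell$ and the principal square roots $Y_j=\sqrt{q_b(\ell-x_j)}$ define a continuous family of cycles $\sigma_b$, which continues $S_n$ analytically from $b=1$.

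The differences among $Y_1^2,\dots,Y_4^2$ are linear in $\ell$ and determine $\ell$. Moreover,
$$Y_1^2+\dots+Y_4^2=4(b+1)+4q_b(\ell)=4(b+1)+O(|Y|^4).$$
At $b=-1$, the squared distances between $x_1,\dots,x_4$ are $4$ and $-2$, and $q_b$ is nondegenerate on each face of their tetrahedron. The last condition says that $C_0$ contains none of their triple points. Hence our curve of configurations lies in $B\setminus D$ at $b=1$ and crosses $D$ transversally at $b=-1$, with a single quadruple point $\ell=0$. Travel from $1$ to $b=-1+i\epsilon$ through the upper half plane, avoiding the finitely many bad values of $b$.

Put $Y_j=\sqrt\epsilon\,w_j$ for $j\leq4$, and let $\epsilon\to0^+$. On compact sets, the sheet of $Z$ containing $\sigma_b$ converges smoothly to the quadric $\sum_jw_j^2=4i$. Its vanishing sphere $\Sigma$ converges to the locus $w\in e^{i\pi/4}\R^4$, while $\sigma_b$ converges to
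$$\Big\{w_j=\sqrt{i+\rho_j}:\rho\in\R^4,\ \textstyle\sum_j\rho_j=0\Big\}.$$
These two limits meet only at $\rho=0$. Their tangent spaces there are $e^{i\pi/4}$ and $e^{-i\pi/4}$ times the real hyperplane $\sum_j\rho_j=0$, so they are transversal. Thus $\langle\sigma_b,\Sigma\rangle=\pm1$, and $\sigma_b$ misses the spheres on the other sheets. By the Picard--Lefschetz formula, a loop around $b=-1$ changes $S_n$ by $\pm\int_\Sigma\omega=\pm2^{4-n}\int_\delta\omega$.
\end{proof}

\begin{theorem}\label{theorem_monodromy}
For $n\geq5$, the local system $H$ has rank $N_n$, its monodromy group is Zariski dense in $\Sp(H)$, and $H_\C$ is a subrepresentation of $V_{S_n}$.
\end{theorem}

\begin{proof}
The rank is given by Lemma \ref{lemma_rank}. The Lie algebra of the Zariski closure contains the operators $v\mapsto\langle v,\delta\rangle\delta$. A nonzero subspace of $H_\C$ which is stable under them contains some $\delta$ by Lemma \ref{lemma_span}. It then contains every $\delta$ by Lemma \ref{lemma_connected}, so it is all of $H_\C$. A Lie subalgebra of $\mathfrak{sp}(H)$ which acts irreducibly and is generated by such operators is the whole of $\mathfrak{sp}(H)$ \cite[Lemme 5.11]{DeligneWeil}.

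The map $v\mapsto\int_v\omega$ from $H_\C$ to germs of functions is equivariant and nonzero, so it is injective. Its image is irreducible and meets $V_{S_n}$ nontrivially by Lemma \ref{lemma_pinch}. Hence it lies in $V_{S_n}$.
\end{proof}

To count variables, we will also need many commuting monodromies.

\begin{lemma}\label{lemma_torus}
For every nonempty Zariski open set $U_0\subseteq B\setminus D$, there is a homomorphism $\Z^{2n-8}\to\pi_1(U_0)$ under which each nonzero element acts on $H$ as a nontrivial unipotent operator.
\end{lemma}

\begin{proof}
We construct a configuration with $2n-8$ quadruple points, two for each of $n-4$ quadruples of cones. Begin with general $x_1,\dots,x_4$. Suppose $x_1,\dots,x_{j-1}$ have been chosen, with $j\geq5$. Since $\binom{j-1}3>4(j-5)$, some triple in $\{1,\dots,j-1\}$ is contained in none of the quadruples used so far. Its triple points $p^\pm$ then lie on no further cone. The smooth conic $C(p^+)\cap C(p^-)$ is contained in $C(p)$ only for $p=p^\pm$. So choosing $x_j$ generally on this conic keeps us in $B$ and creates exactly two new quadruple points. Their local equations $t_j^\pm=q(x_j-p^\pm)$ depend only on $x_1,\dots,x_j$, and have independent differentials in $x_j$.

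At the final configuration, the $t_j^\pm$ are thus part of a coordinate system, and $D$ is the union of their zero loci. The corresponding cycles $\delta_j^\pm$ are disjoint. By \eqref{eq_node}, the period of $\omega$ over $\delta_j^\pm$ is $t_j^\pm$ times a unit, so these cycles are linearly independent. Their transvections therefore generate a unipotent group isomorphic to $\Z^{2n-8}$.

Finally, take a nonzero polynomial vanishing outside $U_0$ and expand it in our coordinates. On a small coordinate torus with suitable radii, one of its monomials dominates the sum of the others. This torus lies in $U_0$ and provides the required loops.
\end{proof}

\begin{example}\label{example_pentagon}
For general $\mathbf x$, the functions $Y_i$ embed $Z$ in $\PP^n$ as the intersection of a quartic and $n-4$ quadrics. For the pentagon this is a Calabi--Yau threefold with $96$ nodes. In that case $H$ is all of $H^3(\widetilde Z)$, with Hodge numbers $(1,8,8,1)$ and algebraic monodromy group $\Sp_{18}$. For $n=6,7,8,9$ the ranks are $18,68,68,166$.
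\end{example}

\section{Irreducibility}\label{sec_irreducibility}

It remains to carry the monodromy of the star integral back through the collision limit. Let $f$ be a polygon of size $k$ which is built from some systems, and apply Lemma \ref{lemma_galois} to $\mathcal Df$. We obtain $U'\to U$ and $L_1,\dots,L_r$, where we may assume $r\geq1$.

Substitute $x_i=sz_i$ as in Proposition \ref{prop_collision}. The preimage of $U$ contains a set $\{s\,p(s,\mathbf z)\neq0\}$, where $p$ is a polynomial not divisible by $s$. Let $U_0$ be a Zariski open subset of $\{p(0,\mathbf z)\neq0\}$ on which the local systems of Sections \ref{sec_box} and \ref{sec_polygons}, for the $k$ points $z_i$, are defined. A punctured tubular neighborhood of $\{0\}\times U_0$ maps to $U$ and has fundamental group $\Z\times\pi_1(U_0)$. Choose a subgroup $e\Z\times\Pi$ of finite index which maps into $\pi_1(U')$. We put $\mathfrak s=\mathfrak{so}_7$ if $k=4$ and $\mathfrak s=\mathfrak{sp}(H_\C)$ if $k\geq5$, with $\Pi$ acting by conjugation.

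\begin{lemma}\label{lemma_factor}
For some $j$, the Lie algebra $\mathfrak s$ is a $\Pi$-equivariant quotient of a $\Pi$-stable Lie subalgebra of $\End(L_j)$.
\end{lemma}

\begin{proof}
By moderate growth, each element of $V_{\mathcal Df}$ has a convergent expansion in terms $s^a(\log s)^b$ near $s=0$, with coefficients holomorphic in $\mathbf z$. Taking the coefficient of $s^{3-k}$ commutes with analytic continuation in $U_0$. By Proposition \ref{prop_collision}, this map sends $\mathcal Df$ to $cS_k$. Hence $V_{S_k}$ is a subquotient of $V_{\mathcal Df}$ as a representation of $\pi_1(U_0)$.

Let $\mathfrak g$ be the Lie algebra of the Zariski closure of $\Pi$ in $\prod_j\GL(L_j)\times\GL(V_{\mathcal Df})$. Proposition \ref{prop_k3} and Theorem \ref{theorem_monodromy} give an equivariant surjection $\mathfrak g\to\mathfrak s$. Let $\mathfrak k_j$ be the kernel of $\mathfrak g\to\End(L_j)$. As $\mathfrak s$ is simple, the image of $\mathfrak k_j$ in $\mathfrak s$ is either zero or everything. If it were everything for all $j$, the iterated bracket
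$$[\mathfrak k_1,[\mathfrak k_2,\dots,\mathfrak k_r]]\subseteq\mathfrak k_1\cap\dots\cap\mathfrak k_r$$
would also surject onto $\mathfrak s$. But this intersection is solvable by Lemma \ref{lemma_galois}. So some $\mathfrak k_j$ maps to zero, and $\mathfrak s$ is a quotient of $\mathfrak g/\mathfrak k_j$.
\end{proof}

\begin{theorem}\label{theorem_box}
A polygon of size $4$ cannot be built from systems of rank less than $7$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma_factor} and Levi's theorem, $\mathfrak{so}_7$ embeds in some $\End(L_j)$. Its smallest nontrivial representation has dimension $7$.
\end{proof}

\begin{theorem}\label{theorem_polygon}
A polygon of size $k\geq5$ cannot be built from systems each of which satisfies one of the following conditions:
\begin{enumerate}[label=(\alph*)]
\item it has rank less than $N_k$,
\item it omits $x_i$ for some $i\in K$,
\item it involves fewer than $2k-8$ variables,
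\item it is a surface system.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose otherwise. After shrinking $U$ and enlarging the cover, the surfaces in (d) form smooth projective families over $U'$. We may also assume that each system in (c) is pulled back along a morphism from $U'$ to an Artin neighborhood \cite[XI.3]{SGA4}, that is, an iterated fibration by affine curves. Let $L=L_j$ be given by Lemma \ref{lemma_factor}. An element of $\Pi$ which acts trivially on $L$ acts trivially on $\mathfrak s$, and hence as $\pm1$ on $H$. We exclude the four conditions in turn.

(a) By Levi's theorem, $\mathfrak{sp}(H_\C)$ embeds in $\End(L)$, so $\dim L\geq N_k$.

(b) Choose a $4$-subset $I\subseteq K$ containing $i$. Around a general point of $D_I$, take a meridian in $U_0$ along which only $z_i$ moves. A positive power of it lies in $\Pi$ and acts trivially on $L$. On $H$ it acts as a nontrivial transvection, a contradiction.

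(c) The fundamental group of an Artin neighborhood of dimension $d$ is an iterated extension of $d$ free groups, so its abelian subgroups have rank at most $d$. If $d<2k-8$, some nonzero element of the group $\Z^{2k-8}$ in Lemma \ref{lemma_torus} maps into $\Pi$ and acts trivially on $L$. On $H$ it acts as a nontrivial unipotent operator, again a contradiction.

(d) Define the \emph{width} of a complex variation of Hodge structure to be the difference between the largest and smallest $p$ among its Hodge types $(p,p')$. Then $L$ comes from a polarizable integral variation with $0\leq p\leq2$. After increasing $e$, its monodromy around $s=0$ is unipotent. By Schmid's theorems \cite[4.12, 6.16]{Schmid} (see also \cite{C-K}), the graded pieces of the limit mixed Hodge structure along $s=0$ are polarizable variations, with the same range of $p$. They are defined on the finite cover of $U_0$ with fundamental group $\Pi$. So, as a representation of $\Pi$, the space $\End(L)$ has the same composition factors as a polarizable variation of width at most $4$.

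On a smooth quasiprojective variety, a polarizable complex variation is a direct sum of irreducible local systems, each carrying a variation which is unique up to a shift of types \cite[1.13]{DeligneFin}. By Lemma \ref{lemma_factor}, the irreducible local system $\mathfrak s\cong\Sym^2H_\C$ must then have width at most $4$. But $H^{3,0}$ and $H^{0,3}$ are nonzero, so its width is $6$.
\end{proof}

In flat space there is a matching upper bound. For $J\subseteq\{1,\dots,n\}$, a \emph{flat integral on the edges $J$} is an absolutely convergent integral over $\R^3$ of a rational function of $\ell$ and the $Y_j$ with $j\in J$. Its coefficients may be any algebraic functions of all the kinematic variables. Thus arbitrary numerators, denominators, and site energies are allowed.

\begin{theorem}\label{theorem_sharp}
A flat integral on the edges $J$ is built from surface systems and the Gauss--Manin systems $H_M$ with $M\subseteq J\cup\{0\}$. In particular, $\mathcal C_n$ and the flat space $\mathcal W_n$ are built from surface systems and systems of rank at most $N_n$.
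\end{theorem}

\begin{proof}
By Proposition \ref{prop_nilsson}, the integral is a period of $H^3(Z'\setminus\Delta,\Delta'\setminus\Delta)$. Here $Z'$ is obtained by blowing up points and smooth curves in the threefold $\widetilde Z$ attached to the points $x_j$ with $j\in J$. By the weight spectral sequence and the blowup formula, each composition factor of this system occurs either in $H^3(\widetilde Z)=\bigoplus_MH_M$ or in the cohomology of a smooth projective variety of dimension at most two. The latter varieties become surfaces after multiplication by projective lines.

Over the field generated by the solutions of all these systems, our system is an iterated extension of trivial ones, so it is solved by quadratures. The bound on the ranks is Lemma \ref{lemma_rank}.
\end{proof}

\begin{corollary}\label{cor_noreduction}
Let $F_n$ be as in the Main Theorem, and allow the operations of Definition \ref{def_built}.
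\begin{enumerate}[label=(\alph*)]
\item For $n\geq5$, one cannot obtain $F_n$ from periods of curves and surfaces together with flat integrals on proper subsets of its edges.
\item Fix any family of holonomic functions of at most $d$ variables. If $2n-8>d$, one cannot obtain $F_n$ from these functions evaluated at algebraic arguments. In particular, no finite family suffices for all $n$, and neither do the polygons with a bounded number of sides.
\end{enumerate}
\end{corollary}

\begin{proof}
If $i\notin J$, the systems $H_M$ in Theorem \ref{theorem_sharp} omit $x_i$, so (a) follows from Theorem \ref{theorem_polygon}. Part (b) follows from the same theorem and Example \ref{example_built}, the polygons being holonomic by Lemma \ref{lemma_analytic}.
\end{proof}

\begin{example}
Consider flat space with independent site energies. The triangle is a combination of dilogarithms \cite{P-W,H-M-Y,M-S}. Since $N_4=0$, the box is built from periods of surfaces, but periods of curves of genus at most three do not suffice. The pentagon is built from periods of surfaces and of the Calabi--Yau threefold in Example \ref{example_pentagon}. The threefold cannot be replaced by further surfaces, nor by systems of rank less than $18$.
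\end{example}

\end{document}
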